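\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convergence to the Blasius solution]
{A short proof of the convergence of steady Prandtl flows to the Blasius solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Oleinik's solution $u$ of the steady Prandtl equation with outer flow $1$
and initial data that approach $1$ at a Gaussian rate. Wang and Zhang proved a pointwise
decay estimate for the difference between $u$ and the Blasius solution $\bar u$, and
derivative estimates when the data are concave. We give a short proof of both results in
a stronger form. One explicit lower barrier and one explicit upper barrier yield
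$|u-\bar u|\le C(x+1)^{-1}e^{-cy^2/(x+1)}$. The derivative estimates follow from interior
regularity and the two scaling symmetries of the equation, and their proof does not use
concavity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the steady Prandtl equation with constant outer flow,
\begin{equation}\label{P}
\left\{\begin{aligned}
&uu_x+vu_y-u_{yy}=0,\quad u_x+v_y=0,\qquad x>0,\ y>0,\\
&u|_{x=0}=u_0,\quad u|_{y=0}=v|_{y=0}=0,\quad \lim_{y\to+\infty}u(x,y)=1.
\end{aligned}\right.
\end{equation}
When $u>0$ for $y>0$, one can pass to the Von Mises coordinates $(x,\psi)$ by setting
\[
\psi=\int_0^y u(x,y')\,dy',\qquad w(x,\psi)=u(x,y)^2 .
\]
Since $\psi_y=u$ and $\psi_x=-v$, the chain rule and \eqref{P} give
\begin{equation}\label{VM}
w_\psi=2u_y,\qquad w_x=\sqrt w\,w_{\psi\psi}=2u_{yy}.
\end{equation}
Thus $w$ solves a degenerate parabolic equation in which $x$ plays the role of time,
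with $w(x,0)=0$ and an initial value that we call $w_0$. We work with the solutions
provided by the following theorem \cite[Theorem 2.1.1]{OS}.

\begin{theorem}[Oleinik]\label{thm:O}
Let $u_0\in C^{2,\alpha}_b([0,\infty))$, $\alpha>0$, be positive for $y>0$ and tend to
$1$ at infinity. Suppose that $u_0(0)=0$, $u_0'(0)>0$ and $u_0''(y)=O(y^2)$ as $y\to0$.
Then \eqref{P} has a global classical solution with $u>0$ for $y>0$. On each strip
$[0,X]\times[0,\infty)$, the functions $u,u_y,u_{yy}$ are continuous and bounded, and
$u_x,v,v_y$ are continuous and locally bounded.
\end{theorem}

Higher regularity of these solutions is studied in \cite{GI,WZ1}. We shall not need it.

Their behavior far downstream is described by the Blasius solution
\[
\bar u(x,y)=f'\Big(\frac{y}{\sqrt{x+1}}\Big),\qquad
f'''+\tfrac12ff''=0,\quad f(0)=f'(0)=0,\quad f'(\infty)=1;
\]
see \cite{We} for the existence of $f$. Serrin \cite{Se} showed by comparison arguments
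that $u-\bar u\to0$ uniformly in $y$ as $x\to\infty$, and Iyer \cite{Iy} obtained rates
for small localized perturbations of $\bar u$. Wang and Zhang \cite{WZ} removed the
smallness. They assumed
\begin{equation}\label{H}
|u_0(y)-1|\le C_0e^{-c_0y^2},
\end{equation}
with $c_0$ larger than the Gaussian exponent of the Blasius profile, and proved
\begin{equation}\label{WZ}
|u-\bar u|\le C(x+1)^{-\frac12}\ln(x+e)\,e^{-c\frac{y^2}{x+1}}
\end{equation}
by four successive applications of the maximum principle. With several further barriers,
they also estimated $\pa_y(u-\bar u)$, $u_{yy}$, $u_x$ and $u_{xy}$ for concave data.

The optimal rate in $L^\infty_y$ is $(x+1)^{-1}$. Jia, Lei and Yuan \cite{JLY} proved it
for small perturbations by iterated energy estimates, and extended it to data with
$0\le u_0\le1$ and $1-u_0=O(y^{-4})$. The work closest to ours is that of Gao and Zhao
\cite{GZ}, who obtained this rate under \eqref{H} for any $c_0>0$. They first derive
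preliminary decay from barriers, and then improve it with barriers built on the principal
eigenfunction of the linearized operator. They also estimate derivatives of higher order
for more regular data that are either concave or close to $\bar u$.

Our purpose is to give a direct proof of the results of \cite{WZ}, which reaches the
optimal rate without any preliminary decay estimate.

\begin{theorem}\label{thm:main}
Let $u$ be as in Theorem \ref{thm:O}, and let \eqref{H} hold for some $C_0,c_0>0$. Then
there are $C,c>0$ such that, for all $x,y\ge0$,
\[
|u(x,y)-\bar u(x,y)|\le \frac{C}{x+1}\,e^{-c\frac{y^2}{x+1}}.
\]
\end{theorem}

\begin{remark}
This contains \eqref{WZ}, which is \cite[Theorem 1.3]{WZ}. As observed in \cite{JLY}, the
solution $f'(y/\sqrt{x+2})$ shows that the power of $x+1$ cannot be improved.
\end{remark}

The same hypothesis suffices for the derivatives.

\begin{theorem}\label{thm:der}
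In the setting of Theorem \ref{thm:main}, there are $C,c,N>0$ such that, for $x>N$ and
$y>0$,
\[
|u_{yy}|+|u_x|\le\frac{C}{x+1}\,e^{-c\frac{y^2}{x+1}},\qquad
|\pa_y(u-\bar u)|+|u_{xy}|\le\frac{C}{(x+1)^{3/2}}\,e^{-c\frac{y^2}{x+1}}.
\]
If moreover $u_0''\le0$, then $u_{yy}\le0$ for all $x,y\ge0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.5]{WZ}, where the exponent is $3/4$ instead of $3/2$. Wang
and Zhang ask in \cite[Remark 1.6]{WZ} whether concavity can be dropped. Here it is used
only for the sign of $u_{yy}$; to our knowledge this is new. The auxiliary bounds on
$w_{xx}$ and $w_{x\psi\psi}$ in \cite{WZ} are not needed, and we do not reprove them.
\end{remark}

Both theorems rest on an estimate of the relative error in Von Mises coordinates. There
the Blasius solution becomes
\[
\bar w(x,\psi)=\Phi\Big(\frac{\psi}{\sqrt{x+1}}\Big),\qquad\text{where}\quad
\Phi(f(\zeta))=f'(\zeta)^2 .
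\]

\begin{theorem}\label{thm:rel}
In the setting of Theorem \ref{thm:main}, there are $C,c>0$ such that, for $x\ge0$ and
$\psi>0$,
\[
\Big|\ln\frac{w(x,\psi)}{\bar w(x,\psi)}\Big|\le\frac{C}{x+1}\,e^{-c\frac{\psi^2}{x+1}}.
\]
\end{theorem}

A bounded shift in $x$ changes $\bar w$ by a relative error of exactly this size. So we
try to trap $w$ between two shifts of $\bar w$. This works from below. From above it can
fail, because $u_0$ may exceed $1$. We therefore multiply the upper barrier by a factor
$1+E$ with $E$ Gaussian, and let its shift drift by a bounded amount to absorb the
resulting error. Since the estimate is relative, the return to the variable $y$ loses
nothing.

Comparison with similarity solutions goes back to Serrin \cite{Se}, and the Gaussian
supersolution appears in \cite{WZ}. Absorbing a decaying error into a drifting shift is
the device of Fife and McLeod \cite{FM} for traveling fronts. The lower bound for $w_x$
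in Section \ref{sec:w} is the scaling inequality of Aronson--B\'enilan and
B\'enilan--Crandall \cite{AB,BC} for the porous medium equation, which $\sqrt w$ solves.
We obtain a matching upper bound from a second scaling. Apart from Theorem \ref{thm:O} and
the existence of $f$, the only results we quote are the interior parabolic estimates
stated in Section \ref{sec:int}, and these are needed only for Theorem \ref{thm:der}.

\section{The Blasius profile and the maximum principle}

From now on $u$ is as in Theorem \ref{thm:main}. The positive constants $c,C$ depend only
on $u_0$ and may change from line to line, and $g_1\asymp g_2$ means
$cg_2\le g_1\le Cg_2$. We write
\[
t=x+1,\qquad h=\frac{\psi}{\sqrt t},\qquad m=\min(h,1),\qquad
L=\pa_x-\sqrt w\,\pa_\psi^2 .
\]
In this notation $Lw=0$ and $\bar w=\Phi(h)$.

\subsection{The Blasius profile}

The equation for $f$ gives $f''(\zeta)=f''(0)\exp(-\frac12\int_0^\zeta f)$. Hence $f'$
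increases from $0$ to $1$, and
\begin{equation}\label{f}
\tfrac12\zeta-C\le f\le\zeta,\qquad ce^{-\zeta^2/4}\le f''\le Ce^{-c\zeta^2},\qquad
|f'''|\le Ce^{-c\zeta^2}.
\end{equation}
Differentiating the definition of $\Phi$, we find at $h=f(\zeta)$ that
\begin{equation}\label{ode}
\Phi'(h)=2f''(\zeta),\qquad \sqrt{\Phi(h)}\,\Phi''(h)=-\tfrac12h\Phi'(h).
\end{equation}
So $\Phi$ is concave and increases from $0$ to $1$. By \eqref{f} we have
$h\le\zeta\le2h+C$, and therefore $ce^{-Ch^2}\le\Phi'(h)\le Ce^{-ch^2}$. Concavity and
integration over $(h,\infty)$ now give
\begin{equation}\label{Phi}
\Phi(h)\asymp\min(h,1),\qquad h\Phi'\le\Phi,\qquad ce^{-Ch^2}\le1-\Phi(h)\le Ce^{-ch^2}.
\end{equation}
The function
\[
G(h)=\frac{h\Phi'(h)}{2\Phi(h)},\qquad G(0)=\frac12,
\]
is continuous and positive on $[0,\infty)$, with $G\le\frac12$ and $G(h)\le Ce^{-ch^2}$.

Let $\tau=\tau(t)>0$ be of class $C^1$, and put $\eta=\psi/\sqrt\tau$ and $B=\Phi(\eta)$.
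Then $B_x=-\tau'G(\eta)B/\tau$, and $B_{\psi\psi}=-G(\eta)\sqrt B/\tau$ by \eqref{ode}.
This gives the identity behind both barriers:
\begin{equation}\label{LB}
LB=\Big(\sqrt{w/B}-\tau'\Big)\frac{G(\eta)}{\tau}\,B .
\end{equation}

\subsection{First properties of $w$}

The map $(x,y)\mapsto(x,\psi)$ is a homeomorphism of the closed quadrant and a $C^1$
diffeomorphism of its interior. By Theorem \ref{thm:O} and \eqref{VM}, the functions
$w,w_\psi,w_x$ are therefore continuous and bounded on each strip
$[0,X]\times[0,\infty)$.

Let $M=\sup u_0$. At $x=0$ we have $u_0\asymp\min(y,1)$, so $\psi\asymp\min(y^2,y)$; also
$\psi\le My$. Together with \eqref{H}, this shows that for some $\mu>0$
\begin{equation}\label{w0}
w_0(\psi)\asymp\min(\psi,1),\qquad |w_0(\psi)-1|\le Ce^{-2\mu\psi^2}.
\end{equation}

\subsection{A maximum principle}

For $K>0$, the function $\rho=e^{Kx}(1+\sqrt\psi)$ satisfies
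\begin{equation}\label{rho}
\frac{L\rho}{\rho}=K+\frac{\sqrt w}{4\psi^{3/2}(1+\sqrt\psi)}>0 .
\end{equation}

\begin{lemma}\label{lem:mp}
Let $D=(x_0,X]\times(0,\infty)$ with $0\le x_0<X$. Let $a$ be a function on $D$ with
$a<L\rho/\rho$ for some $K>0$, for instance $a=0$. Let $z\in C(\overline D)\cap C^{1,2}(D)$
be bounded, with $z\le0$ on $\{x=x_0\}$ and on $\{\psi=0\}$. If $Lz\le az$ at every point
of $D$ where $z>0$, then $z\le0$ in $D$.
\end{lemma}

\begin{proof}
The quotient $z/\rho$ tends to $0$ as $\psi\to\infty$, uniformly in $x$. If the conclusion
fails, it attains a maximum $\delta>0$ at a point of $D$. At that point $z-\delta\rho$
attains its maximum $0$, so $Lz\ge\delta L\rho>\delta a\rho=az$, a contradiction.
\end{proof}

Taking $z=w-M^2$ and $a=0$, we see that $\sqrt w\le M$ everywhere.

\section{Convergence to the Blasius solution}

This section contains the proofs of Theorems \ref{thm:rel} and \ref{thm:main}. Lemma
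\ref{lem:mp} is used here only with $a=0$.

\subsection{The lower barrier}

\begin{lemma}\label{lem:low}
For all large $T$, we have $w\ge\Phi(\psi/\sqrt{x+T})$.
\end{lemma}

\begin{proof}
Put $B=\Phi(\psi/\sqrt{x+T})$. By \eqref{Phi}, $1-B(0,\psi)\ge ce^{-\mu\psi^2}$ for all
large $T$, with $c$ independent of $T$. So by \eqref{w0} there is $R$, independent of $T$,
such that $B(0,\psi)\le w_0$ for $\psi\ge R$. For $\psi\le R$ we have
$B(0,\psi)\le C\psi/\sqrt T\le w_0$ once $T$ is large. Both $B$ and $w$ vanish at $\psi=0$.
Finally, \eqref{LB} with $\tau'=1$ shows that $L(B-w)\le0$ wherever $B>w$. Lemma
\ref{lem:mp} gives $B\le w$.
\end{proof}

\subsection{The upper barrier}

By \eqref{Phi} and \eqref{w0}, we can fix $0<\eps\le1/(8M)$ and $A>0$ such that
\begin{equation}\label{init}
w_0(\psi)\le\Phi(\psi)\big(1+Ae^{-\eps\psi^2}\big).
\end{equation}
Set
\[
\lambda=\tfrac12\min\{G(\eta):\ 0\le\eta\le\sqrt{8/\eps}\,\}\in(0,\tfrac14],
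\]
and fix $T>1$ so large that Lemma \ref{lem:low} holds and $\frac\lambda2T^\lambda\ge A$.
Define
\[
(p,\theta)=\begin{cases}(\lambda,\ 0),&1\le t\le T,\\[2pt]
\big(2,\ \frac{T^2}{2t^2}\big),&t>T,\end{cases}
\qquad
E=\frac\lambda2\Big(\frac Tt\Big)^{p}e^{-\eps h^2},\qquad
\tau=t-\int_1^t\theta\,dt'.
\]
Thus $E$ decays slowly until it is small, and afterwards decays like $t^{-2}$ while the
shift drifts. Both $E$ and $\tau$ are continuous at $t=T$, and
\begin{equation}\label{tau}
0\le t-\tau\le\tfrac12\min(t,T).
\end{equation}

\begin{lemma}\label{lem:up}
We have $w\le(1+E)\,\Phi(\psi/\sqrt\tau)$.
\end{lemma}

\begin{proof}
Put $\eta=\psi/\sqrt\tau$, $B=\Phi(\eta)$ and $W=(1+E)B$. Then $w\le W$ at $x=0$ by
\eqref{init}, and $w=W=0$ at $\psi=0$. We apply Lemma \ref{lem:mp} to $w-W$, first for
$1\le t\le T$ and then for $t\ge T$. It suffices to check that $LW\ge0$ wherever $w>W$.

Since $B_\psi>0>E_\psi$,
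\[
LW=(1+E)LB+B\,LE-2\sqrt w\,B_\psi E_\psi\ge(1+E)LB+B\,LE .
\]
Since $4\eps\sqrt w\le\frac12$,
\[
t\,LE=\big(-p+\eps h^2+\sqrt w\,(2\eps-4\eps^2h^2)\big)E\ge\big(\tfrac12\eps h^2-p\big)E .
\]
At a point where $w>W$ we have $w/B>1+E$. As $\tau'=1-\theta$, it follows that
\[
(1+E)\big(\sqrt{w/B}-\tau'\big)\ge(1+E)\big(\sqrt{1+E}-1\big)+\theta\ge\tfrac12E+\theta .
\]
Using \eqref{LB} and $\tau\le t$, we obtain at such a point
\begin{equation}\label{key}
\frac{t\,LW}{B}\ge\big(\tfrac12E+\theta\big)G(\eta)+\big(\tfrac12\eps h^2-p\big)E .
\end{equation}
If $\eps h^2\ge4$, both terms on the right are nonnegative, because $p\le2$. If
$\eps h^2<4$, then $\eta^2\le2h^2<8/\eps$ by \eqref{tau}, so $G(\eta)\ge2\lambda$. The
right side of \eqref{key} is then at least $(\lambda-p)E+2\lambda\theta$. This vanishes for
$t\le T$. For $t>T$ it is nonnegative, because $p=2$ and $E\le\lambda\theta$.
\end{proof}

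\subsection{Proof of Theorem \ref{thm:rel}}

For $t/2\le s\le Tt$,
\[
\big|\pa_s\ln\Phi(\psi/\sqrt s)\big|=\frac{G(\psi/\sqrt s)}{s}\le\frac Ct\,e^{-ch^2}.
\]
The numbers $x+T$ and $\tau$ lie in this range of $s$, within distance $T$ of $t$. Hence
$\ln\Phi(\psi/\sqrt{x+T})$ and $\ln\Phi(\psi/\sqrt\tau)$ differ from $\ln\bar w$ by at most
$Ct^{-1}e^{-ch^2}$. Also $\ln(1+E)\le E\le Ct^{-2}e^{-\eps h^2}$. The theorem now follows
from Lemmas \ref{lem:low} and \ref{lem:up}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix $x\ge0$ and $y>0$, and let $\psi=\psi(x,y)$. Put $\zeta=y/\sqrt t$ and
$\bar\zeta=f^{-1}(h)$. Inverting the Von Mises transformation for $u$ and for $\bar u$
gives
\begin{equation}\label{y}
\sqrt t\,\zeta=y=\int_0^\psi\frac{d\psi'}{\sqrt{w(x,\psi')}},\qquad
\sqrt t\,\bar\zeta=\int_0^\psi\frac{d\psi'}{\sqrt{\bar w(x,\psi')}}.
\end{equation}
By Theorem \ref{thm:rel}, the ratio of the integrands lies in $[e^{-C/t},e^{C/t}]$. Hence
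$\bar\zeta\asymp\zeta$ and $|\bar\zeta-\zeta|\le C\zeta/t$. By \eqref{f} and the mean value
theorem, we get $\zeta\le C(h+1)$ and
\begin{equation}\label{zeta}
|f'(\bar\zeta)-f'(\zeta)|+|f''(\bar\zeta)-f''(\zeta)|\le\frac Ct\,e^{-c\zeta^2}.
\end{equation}
The first of these bounds lets us replace any factor $e^{-ch^2}$ by $Ce^{-c\zeta^2}$, with
a smaller $c$. Since $\sqrt{\bar w(x,\psi)}=f'(\bar\zeta)\le1$, Theorem \ref{thm:rel} and
\eqref{zeta} give
\[
|u-\bar u|(x,y)\le\big|\sqrt w-\sqrt{\bar w}\big|(x,\psi)+|f'(\bar\zeta)-f'(\zeta)|
\le\frac Ct\,e^{-c\zeta^2}.
\]
At $y=0$ both $u$ and $\bar u$ vanish. \qed

\section{Decay estimates for the derivatives of $w$}\label{sec:w}

Write $\phi=w-\bar w$ and $q=w_x$. By Theorem \ref{thm:rel} and \eqref{Phi},
\begin{equation}\label{phi}
w\asymp\bar w\asymp m,\qquad|\phi|\le Ct^{-1}m\,e^{-ch^2}.
\end{equation}

\subsection{Interior estimates}\label{sec:int}

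Let $Q_r=(-r^2,0]\times(-r,r)$, with variables $(s,\xi)$. We use two standard facts.
\begin{itemize}
\item[(a)] A classical solution of $V_s=\sqrt V\,V_{\xi\xi}$ in $Q_1$ with
$\Lambda^{-1}\le V\le\Lambda$ is smooth. Each of its derivatives is bounded in $Q_{1/2}$ by
a constant depending only on $\Lambda$ and the order.
\item[(b)] Let $z$ be a smooth solution of $z_s=\beta_1z_{\xi\xi}+\beta_0z$ in $Q_{1/2}$,
where $\beta_1\ge\Lambda^{-1}$ and the $C^1$ norms of $\beta_0,\beta_1$ are at most
$\Lambda$. Then $|z_s|+|z_\xi|\le C(\Lambda)\sup_{Q_{1/2}}|z|$ at the origin.
\end{itemize}
Fact (b) is the interior Schauder estimate \cite[Chapter 8]{Kr}. Fact (a) follows from the
H\"older estimate of Krylov and Safonov \cite{KS} and repeated use of the interior Schauder
estimates. Applied in small cylinders, (a) shows that $w$ is smooth for $x,\psi>0$.

\begin{lemma}\label{lem:int}
Let $x_0\ge1$ and $\psi_0>0$, and let $t_0,h_0,m_0$ be the values of $t,h,m$ at
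$(x_0,\psi_0)$. There is a set $Q$, on which $x_0/2\le x\le x_0$ and $h_0/2\le h\le2h_0$,
such that for $z=\phi$ and for $z=q$
\[
t_0m_0^{3/2}|z_x(x_0,\psi_0)|+t_0^{1/2}m_0|z_\psi(x_0,\psi_0)|\le C\sup_Q|z| .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the image of $Q_1$ under
\[
x=x_0+\tfrac14t_0m_0^{3/2}s,\qquad \psi=\psi_0+\tfrac12t_0^{1/2}m_0\,\xi .
\]
On $Q$ we have $3t_0/4\le t\le t_0$ and $|\psi-\psi_0|\le\psi_0/2$, which gives the stated
ranges of $x$ and $h$. In the variables $(s,\xi)$, both $V=w/m_0$ and $\bar V=\bar w/m_0$
solve the equation in (a), and $V\asymp\bar V\asymp1$ by \eqref{phi}. The functions $\phi$
and $q$ are constant multiples of $V-\bar V$ and $V_s$. They solve the equation in (b) with
$\beta_1=\sqrt V$ and, respectively,
\[
\beta_0=\frac{\bar V_{\xi\xi}}{\sqrt V+\sqrt{\bar V}},\qquad
\beta_0=\frac{V_{\xi\xi}}{2\sqrt V}.
\]
These coefficients are controlled by (a), so (b) gives the estimate.
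\end{proof}

We take $z=\phi$ and use \eqref{phi}, together with $\bar w_\psi=t^{-1/2}\Phi'(h)$ and
$\bar w_x=-h\Phi'(h)/(2t)$. For $x\ge1$ this gives
\begin{gather}
|\phi_\psi|\le Ct^{-3/2}e^{-ch^2},\qquad |w_\psi|\le Ct^{-1/2}e^{-ch^2},\label{d1}\\
|q|\le Ct^{-1}e^{-ch^2}\quad\text{if }h\ge1.\label{far}
\end{gather}

\subsection{Estimate of $w_x$ up to the wall}

\begin{proposition}\label{prop:q}
There is $N\ge1$ such that, for $x\ge N$ and $\psi>0$,
\begin{equation}\label{q}
|q|\le Ct^{-1}m\,e^{-ch^2},\qquad |q_\psi|\le Ct^{-3/2}e^{-ch^2}.
\end{equation}
If $u_0''\le0$, then $q\le0$ for all $x,\psi\ge0$.
\end{proposition}

\begin{proof}
Put $a=q/(2w)$. We first check that this $a$ is allowed in Lemma \ref{lem:mp} on any strip
$0\le x\le X$, with constants that may depend on $X$. For $\psi\le1$, \eqref{y} and
\eqref{phi} give $y\le C_X\sqrt\psi$. Theorem \ref{thm:O} then gives
\[
|q|=2|uu_x+vu_y|\le C_Xy\le C_X\sqrt\psi .
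\]
In particular $q(x,0)=0$. For $\psi\le1$ we thus have $a\le C_X\psi^{-1/2}$, while
$L\rho/\rho\ge K+c_X\psi^{-1}$ by \eqref{rho} and \eqref{phi}. For $\psi\ge1$ we have
$a\le C_X$. So $a<L\rho/\rho$ when $K$ is large.

Differentiating $Lw=0$ gives $(L-a)q=(L-a)w_\psi=0$. If $u_0''\le0$, then $q\le0$ at $x=0$
by \eqref{VM}, and Lemma \ref{lem:mp} proves the last assertion.

We return to general data. For any constant $x_1$,
\[
(L-a)\big((x-x_1)q\big)=q,\qquad (L-a)w=-\tfrac12q,\qquad (L-a)(\psi w_\psi)=-2q .
\]
Hence $L-a$ annihilates both
\[
S=(x-x_1)q+2w\qquad\text{and}\qquad Y=(x-x_1)q+\psi w_\psi-2w ,
\]
which are the generators of two scaling symmetries of the equation. By \eqref{Phi},
\eqref{phi} and \eqref{d1}, we have for $x\ge1$
\[
|\psi w_\psi|\le Cm,\qquad
\psi w_\psi-2w\le-\bar w+|\psi\phi_\psi|+2|\phi|\le-\bar w+\frac{Cm}{t}.
\]
Since $\bar w\asymp m$, we can fix $x_1\ge1$ so large that $Y\le0$ at $x=x_1$. Clearly
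$S\ge0$ at $x=x_1$. Both functions are continuous and bounded on
$[x_1,X]\times[0,\infty)$ and vanish at $\psi=0$. Lemma \ref{lem:mp}, applied to $-S$ and
to $Y$, gives
\[
-2w\le(x-x_1)q\le2w-\psi w_\psi\qquad\text{for }x\ge x_1 .
\]
Therefore $|q|\le Cm/t$ for $x\ge2x_1$. Together with \eqref{far}, this is the first
estimate in \eqref{q} for $x\ge2x_1$. Lemma \ref{lem:int} with $z=q$ then gives the second
for $x\ge N:=4x_1$.
\end{proof}

\section{Decay estimates for the derivatives of $u$}

\begin{proof}[Proof of Theorem \ref{thm:der}]
Let $x>N$ and $y>0$, and define $\psi,\zeta,\bar\zeta$ as in the proof of Theorem
\ref{thm:main}. As explained there, it is enough to obtain the bounds with either weight
$e^{-ch^2}$ or $e^{-c\zeta^2}$. By \eqref{VM} and \eqref{ode},
\[
u_{yy}=\tfrac12q,\qquad
\pa_y(u-\bar u)=\tfrac12\phi_\psi+t^{-1/2}\big(f''(\bar\zeta)-f''(\zeta)\big).
\]
Proposition \ref{prop:q}, \eqref{d1} and \eqref{zeta} give the assertions about these two
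quantities, including the sign of $u_{yy}$ for concave data.

By \eqref{phi} and \eqref{q}, $w^{-3/2}|q|\le Ct^{-1}m^{-1/2}e^{-ch^2}$, which is
integrable in $\psi$. So we may differentiate the first identity in \eqref{y} with respect
to $x$ at fixed $y$, and we find
\[
\frac{|\psi_x|}{\sqrt w}=\frac12\Big|\int_0^\psi w^{-3/2}q\,d\psi'\Big|
\le\frac{C}{\sqrt t}\int_0^\infty\frac{e^{-ch^2}}{\sqrt{\min(h,1)}}\,dh\le\frac C{\sqrt t}.
\]
Differentiating $u^2=w$ and $2u_y=w_\psi$ in the same way gives
\[
2u_x=\frac{q}{\sqrt w}+\frac{\psi_x}{\sqrt w}\,w_\psi,\qquad
2u_{xy}=q_\psi+\frac{\psi_x}{\sqrt w}\,q .
\]
By \eqref{phi}, \eqref{d1} and \eqref{q}, the first expression is bounded in absolute value
by $Ct^{-1}e^{-ch^2}$, and the second by $Ct^{-3/2}e^{-ch^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. G. Aronson and Ph. B\'enilan, \emph{R\'egularit\'e des solutions de
l'\'equation des milieux poreux dans $\mathbf R^N$}, C. R. Acad. Sci. Paris S\'er. A-B 288
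(1979), A103--A105.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous
evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press,
1981, 23--39.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear
diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977),
335--361.

\bibitem{GZ} C. Gao and C. Zhao, \emph{Sharp asymptotic behavior of the steady
pressure-free Prandtl system}, arXiv:2504.11870.

\bibitem{GI} Y. Guo and S. Iyer, \emph{Regularity and expansion for steady Prandtl
equations}, Comm. Math. Phys. 382 (2021), 1403--1447.

\bibitem{Iy} S. Iyer, \emph{On global-in-$x$ stability of Blasius profiles}, Arch. Ration.
Mech. Anal. 237 (2020), 951--998.

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, \emph{Sharp asymptotic stability of Blasius
profile in the steady Prandtl equation}, arXiv:2408.13747.

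\bibitem{Kr} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older
Spaces}, Graduate Studies in Mathematics 12, Amer. Math. Soc., 1996.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of
parabolic equations with measurable coefficients}, Math. USSR-Izv. 16 (1981), 151--164.

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer
Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{Se} J. Serrin, \emph{Asymptotic behaviour of velocity profiles in the Prandtl
boundary layer theory}, Proc. Roy. Soc. London Ser. A 299 (1967), 491--507.

\bibitem{WZ1} Y. Wang and Z. Zhang, \emph{Global $C^\infty$ regularity of the steady
Prandtl equation with favorable pressure gradient}, Ann. Inst. H. Poincar\'e C Anal. Non
Lin\'eaire 38 (2021), 1989--2004.

\bibitem{WZ} Y. Wang and Z. Zhang, \emph{Asymptotic behavior of the steady Prandtl
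equation}, arXiv:2109.02848. Theorem numbers refer to the arXiv version.

\bibitem{We} H. Weyl, \emph{On the differential equations of the simplest boundary-layer
problems}, Ann. of Math. 43 (1942), 381--407.

\end{thebibliography}

\end{document}
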